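\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\check{Q}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
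\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Concentration theorems on arbitrary Banach spaces]{Concentration theorems on arbitrary Banach spaces and sharp Kadec-Klee criteria for $2$-homogeneous polynomials and bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dantas and Rodr\'iguez proved that the spaces of $2$-homogeneous polynomials and of bilinear forms on a complex Banach sequence lattice have the weak-star uniform Kadec-Klee property if the lattice is $p$-convex with constant one for some $p>2$. We obtain this conclusion for every complex Banach space $X$ which is asymptotically uniformly smooth of power type $p$ and has a $q$-uniformly PL-convex dual, where $q<p$. No lattice structure or approximation property is needed. The range $q<p$ and the exponent $1/q-1/p$ in our estimate of the Kadec-Klee modulus are optimal. For lattices which are $2$-convex with constant one, the property holds if and only if the modulus of asymptotic uniform smoothness is $o(t^2)$. For arbitrary sequence lattices, we characterize when it holds under an equivalent dual norm. Finally, we construct a renorming of $c_0$ on which the polynomials have the property while the symmetric bilinear forms fail even the sequential weak-star Kadec-Klee property. This answers a question of Dantas and Rodr\'iguez.
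\end{abstract}

\subjclass[2020]{Primary 46B20, 46G25; Secondary 46B03, 46B28}
\keywords{Weak-star uniform Kadec-Klee property; homogeneous polynomial; bilinear form; asymptotic uniform smoothness; complex convexity}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the following problem: for which Banach spaces $X$ do the spaces $\cP(^2X)$, $\cL_s(^2X)$ and $\cL(^2X)$ of $2$-homogeneous polynomials, symmetric bilinear forms and bilinear forms have the weak-star uniform Kadec-Klee property ($w^*$-UKK)? Dilworth and Kutzarova \cite{DK} settled the case of bilinear forms on $\ell_p\times\ell_q$. Rueda Zoca \cite{RZ} obtained the weak-star Kadec-Klee property ($w^*$-KK) for operators from $\ell_p$ or $c_0$ into suitable finite-dimensional spaces. The most general result known to us is due to Dantas and Rodr\'iguez \cite[Theorems 4.1 and 4.2]{DR}: all three spaces have the $w^*$-UKK if $X$ is a complex Banach sequence lattice, with $c_{00}$ dense, which is $p$-convex with constant one for some $p>2$. They also showed that, in infinite dimensions, the property always fails for real polynomials of degree two and in every higher degree.

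Their proof rests on concentration theorems, which are stated and proved coordinate by coordinate. We prove concentration theorems that hold in every Banach space. They involve the modulus of asymptotic uniform smoothness $\brho_X$ of $X$ and the modulus of complex convexity of $X^*$. It follows that the three spaces have the $w^*$-UKK whenever $X$ is complex,
\[
\brho_X(t)=O(t^p),\qquad X^*\text{ is $q$-uniformly PL-convex},\qquad q<p
\]
(Theorem \ref{thm:main}). The lattices of \cite{DR} satisfy these conditions with $q=2$. Among the new examples are, for $p>2$, all subspaces of $\ell_p$, the Bergman space $A^p$, and all sequence lattices with an upper $p$-estimate with constant one. The Kadec-Klee modulus is $O(\delta^{1/q-1/p})$, up to a logarithm for polynomials when $q=2$. Neither the range $q<p$ nor this exponent can be improved, even by renorming.

For bilinear forms the proof is a short argument with complex discs, of the kind used for operators on $C_0(L)$ by Acosta \cite[Lemma 2.3]{A} and, with segments in place of discs, in \cite[Theorem 3.1]{RZ}. It does not apply to polynomials, because the bilinear form associated with a norm-one polynomial may have norm two. We overcome this by comparing perturbations of the norming point at all dyadic scales.

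We then turn to conditions that are both necessary and sufficient. If a complex sequence lattice is $2$-convex with constant one, each of the three spaces has the $w^*$-UKK exactly when $\brho_X(t)=o(t^2)$ (Theorem \ref{thm:2convex}). For an arbitrary sequence lattice, they admit an equivalent dual norm with the $w^*$-UKK exactly when the cotype index of $X^*$ is smaller than a certain asymptotic index of $X$ (Theorem \ref{thm:iso}). Here we build on the use of cotype by Causey and Dilworth \cite{CD}, who treated tensor products of asymptotic $c_0$ spaces.

It is asked in \cite[Section 5.1]{DR} whether, over the complex field, the $w^*$-KK passes from $\cP(^2X)$ to $\cL(^2X)$ or to $\cL_s(^2X)$. Both answers are negative, even if $\cP(^2X)$ has the $w^*$-UKK (Theorem \ref{thm:example}).

Section \ref{sec:prelim} introduces the moduli, and Section \ref{sec:conc} contains the concentration theorems. The positive results and the characterizations are proved in Section \ref{sec:ukk}, and the counterexample is built in Section \ref{sec:neg}. In Section \ref{sec:remarks} we discuss optimality and state what is left open.

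\section{Notation and preliminaries}\label{sec:prelim}

Banach spaces are nonzero and over $\K=\R$ or $\C$, and subspaces are closed. The unit ball and the unit sphere of $X$ are $B_X$ and $S_X$. We put $\T=\{\lambda\in\K:|\lambda|=1\}$, and $d\lambda$ is the Haar probability on $\T$. The exponent conjugate to $p$ is $p'$.

\subsection{The spaces}
The spaces $\cP(^2X)$, $\cL_s(^2X)$ and $\cL(^2X\times Y)$ consist of scalar-valued maps. They carry their usual supremum norms and the weak-star topologies given by their tensor preduals. On bounded sets, weak-star convergence is pointwise convergence \cite[Lemma 2.4]{DR}. The symmetric bilinear form $\cQ$ associated with $Q\in\cP(^2X)$ satisfies $\|Q\|\leq\|\cQ\|\leq2\|Q\|$.

By a \emph{sequence lattice} we always mean a Banach sequence lattice in which $c_{00}$ is dense, that is, a space with a $1$-unconditional basis $(e_k)$. The projection onto the coordinates in $F\subseteq\N$ is $\pi_F$. Such a space is \emph{$r$-convex with constant one} if $\|(|x|^r+|y|^r)^{1/r}\|^r\leq\|x\|^r+\|y\|^r$ for all $x,y$. Our references for lattices are \cite{LT1,LT2}.

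\subsection{Kadec-Klee, smoothness and convexity moduli}

\begin{definition}
For a dual space $Z$ and $\delta>0$, let $\kappa_Z(\delta)$ be the supremum of $\limsup_i\|f_i-f\|$ over all nets $(f_i)\subseteq B_Z$ converging weak-star to some $f$ with $\|f\|>1-\delta$. The space $Z$ has the \emph{$w^*$-UKK} if $\kappa_Z(\delta)\to0$ as $\delta\to0$.
\end{definition}

This restates the neighborhood formulation in \cite[Proposition 2.3]{DR}. It implies the $w^*$-KK, which asks that weak-star and norm convergence agree on $S_Z$. Clearly $\kappa_Z\leq2$ and $\kappa_{\cL_s(^2X)}\leq\kappa_{\cL(^2X)}$. If $Z$ is infinite-dimensional, then $S_Z$ contains a weak-star null net, and so $\kappa_Z(\delta)\geq\delta/2$ for $\delta\leq1$.

The modulus of asymptotic uniform smoothness of $X$ (see \cite{JLPS}) and its inverse are
\[
\brho_X(t)=\sup_{x\in S_X}\ \inf_{\dim X/M<\infty}\ \sup_{u\in tB_M}\|x+u\|-1,
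\qquad
\tau_X(\delta)=\sup\{t>0:\brho_X(t)<\delta\}.
\]
Let us call $u$ \emph{$\delta$-flat at} $x\in S_X$ if $\|x+\lambda u\|\leq1+\delta$ for every $\lambda\in\T$. Thus, if $t<\tau_X(\delta)$, every $x\in S_X$ admits a finite-codimensional subspace $M$ such that all vectors of $tB_M$ are $\delta$-flat at $x$.

For a Banach space $E$ and $0<\delta\leq1$, put
\[
\beta_E(\delta)=\sup\Bigl\{\|k\|:\ g,k\in E,\ \|g\|\geq1-\delta,\ \int_\T\|g+\lambda k\|^2\,d\lambda\leq1\Bigr\}.
\]
For complex $E$ and $2\leq q<\infty$, the condition $\beta_E(\delta)=O(\delta^{1/q})$ means that $E$ is \emph{$q$-uniformly PL-convex} \cite{DGT}. Over either field, it holds if $E$ has modulus of convexity of power type $q$ (see \cite[Section 1.e]{LT2}). We have
\begin{equation}\label{eq:beta}
\sqrt\delta\leq\beta_E(\delta)\leq1,\qquad \beta_E(c\delta)\leq c\,\beta_E(\delta)\quad(1\leq c\leq1/\delta).
\end{equation}
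For the lower bound, take $g=(1-\delta)e$ and $k=\sqrt\delta\,e$ with $e\in S_E$. The upper bound follows from $k=\int\overline\lambda(g+\lambda k)\,d\lambda$. Finally, if $(g,k)$ is admissible for $c\delta$ and $g=\|g\|e$ with $e\in S_E$, then $c^{-1}(g,k)+(1-c^{-1})(e,0)$ is admissible for $\delta$.

For polynomials we need the averaged modulus
\[
\widetilde\beta_E(\delta)=\sum_{j\geq0,\ 2^j\delta\leq1}2^{-j/2}\beta_E(2^j\delta).
\]
If $\beta_E(\delta)=O(\delta^{1/q})$, then $\widetilde\beta_E(\delta)$ is $O(\delta^{1/q})$ for $q>2$ and $O(\delta^{1/2}\log(2/\delta))$ for $q=2$.

The next lemma turns concentration into a Kadec-Klee estimate without using projections.

\begin{lemma}\label{lem:net}
Let $M_1\subseteq X$ and $M_2\subseteq Y$ have finite codimension. Suppose that a bounded net $(A_i)$ in $\cL(^2X\times Y)$ converges pointwise to $A$, and that eventually $\|A_i|_{M_1\times Y}\|\leq\eps_1$ and $\|A_i|_{X\times M_2}\|\leq\eps_2$. Then $\limsup_i\|A_i-A\|\leq4(\eps_1+\eps_2)$.
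\end{lemma}

\begin{proof}
Fix $\gamma>0$. The image of $B_X$ in $X/M_1$ is totally bounded, so there is a finite set $F_1\subseteq B_X$ with $B_X\subseteq F_1+(2+\gamma)B_{M_1}+\gamma B_X$. Choose $F_2\subseteq B_Y$ likewise. The form $A$ satisfies the same two bounds as the $A_i$. Decomposing the first variable and then the second, we see that $D_i=A_i-A$ eventually satisfies
\[
\|D_i\|\leq\max_{F_1\times F_2}|D_i|+2(2+\gamma)(\eps_1+\eps_2)+2\gamma\|D_i\|.
\]
The maximum tends to zero, and $\gamma$ is arbitrary.
\end{proof}

We also use two known theorems. For a weak-star compact set $K$, let $s_\eps(K)$ be the set of points of $K$ all of whose relative weak-star neighborhoods have diameter greater than $\eps$. Its iterates are denoted by $s_\eps^n(K)$.

\begin{fact}[Knaust, Odell and Schlumprecht \cite{KOS}]\label{fact:KOS}
For the dual $Z$ of a separable Banach space, the following are equivalent.
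\begin{enumerate}[\rm(a)]
\item $Z$ has an equivalent dual norm with the $w^*$-UKK.
\item For every $\eps>0$ there is $n$ with $s_\eps^n(B_Z)=\emptyset$.
\item $Z$ has an equivalent dual norm with $\kappa(\delta)=O(\delta^\theta)$ for some $\theta>0$.
\end{enumerate}
\end{fact}

The complex case follows from the real one, since passing from an equivalent real dual norm to $\sup_{\lambda\in\T}\|\lambda f\|$ increases $\kappa$ by at most a constant factor.

\begin{fact}[Maurey and Pisier \cite{MP}]\label{fact:MP}
Let $E$ be infinite-dimensional, and let $\fq(E)\in[2,\infty]$ be the infimum of those $q$ for which $E$ has cotype $q$. Then $E$ contains the spaces $\ell_{\fq(E)}^n$ uniformly.
\end{fact}

\section{Concentration theorems}\label{sec:conc}

The results of this section say that a form which almost attains its norm at $x$ is small as soon as \emph{one} of its arguments is flat at $x$. In a $p$-convex lattice, the flat vectors of interest are those disjoint from $x$, and one recovers the concentration phenomenon of \cite{DR}.

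\subsection{The polynomial case}
Let $X$ be a complex Banach space and fix $x\in S_X$. For $s>0$, put
\[
K_s=\Bigl\{(v,w)\in X\times X:\int_\T\|x+\overline\lambda v+\lambda w\|^2\,d\lambda\leq(1+s)^2\Bigr\}.
\]
These sets are convex, symmetric and increasing in $s$. If $u$ is $s$-flat at $x$, then $(0,u)\in K_s$. We need two lemmas.

\begin{lemma}\label{lem:key}
Let $0<s\leq1$ and let $Q\in B_{\cP(^2X)}$ satisfy $\re Q(x)\geq1-s$. Suppose that $(v,w)$ and $(0,u)$ belong to $K_s$, and that $\re\cQ(v,w)\geq-\nu$ with $\nu\geq0$. Then
\[
|\cQ(v,u)|\leq9s+9\sqrt{s\nu}.
\]
\end{lemma}

\begin{proof}
Since $\int Q(x+\overline\lambda a+\lambda c)\,d\lambda=Q(x)+2\cQ(a,c)$, every $(a,c)\in K_s$ satisfies
\[
2\re\cQ(a,c)\leq(1+s)^2-(1-s)\leq4s.
\]
Choose $\mu\in\T$ with $\mu\cQ(v,u)=|\cQ(v,u)|$. By rotation invariance, $(0,\mu u)\in K_s$. Hence $\frac12(tv,tw+\mu u)\in K_s$ for $0<t\leq1$, and so
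\[
t|\cQ(v,u)|\leq8s+t^2\nu.
\]
Taking $t=\sqrt{s/(s+\nu)}$ gives $|\cQ(v,u)|\leq9\sqrt{s(s+\nu)}$.
\end{proof}

The second lemma expresses the complex convexity of $X^*$ as a smoothness property of $X$.

\begin{lemma}\label{lem:dual}
If $0<s\leq1$ and $\|v\|\leq s/(5\beta_{X^*}(s))$, then $(v,w)\in K_s$ for some $w\in X$.
\end{lemma}

\begin{proof}
Let $\mathbb E$ denote the average over the three cube roots of unity $\omega$. For $\lambda\in\T$, the identity $\lambda/2=\mathbb E\,(1+\re(\lambda\overline\omega))\,\omega$ writes $\lambda/2$ as a convex combination of these roots. Therefore
\begin{equation}\label{eq:three}
\int_\T\Phi(\lambda/2)\,d\lambda\leq\mathbb E\,\Phi(\omega)\qquad\text{for every convex }\Phi:\C\to\R.
\end{equation}
Put $D=\inf_w(\mathbb E\|x+2\overline\omega v+2\omega w\|^2)^{1/2}$. By \eqref{eq:three}, it suffices to show that $D<1+s$.

The Hahn--Banach theorem gives an $X^*$-valued function $F$ on the three roots such that
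\[
\mathbb E\|F(\omega)\|^2\leq1,\qquad \mathbb E\,\omega F(\omega)=0,\qquad D=\mathbb E\,F(\omega)(x+2\overline\omega v).
\]
The second condition means that $F(\omega)=g+\omega k$ for some $g,k\in X^*$. Thus $D=g(x)+2k(v)$. Write $\|g\|=1-\sigma$ with $0\leq\sigma\leq1$, and let $m=\max\{\sigma,s\}$. By \eqref{eq:three}, $\int\|g+\lambda k/2\|^2\,d\lambda\leq1$. Hence $\|k\|\leq2\beta_{X^*}(m)\leq2m\beta_{X^*}(s)/s$ by \eqref{eq:beta}. We conclude that $D\leq1-\sigma+\frac45m<1+s$.
\end{proof}

The vector $w$ may be much longer than $v$, so the number $\nu$ in Lemma \ref{lem:key} is not controlled by $\|v\|^2$. However, the difference of two choices of $w$ can serve as the vector $u$ in that lemma. This allows us to carry a bound for $\nu$ from each scale to the next smaller one.

\begin{theorem}\label{thm:pol}
Let $X$ be a complex Banach space, $x\in S_X$ and $0<\delta\leq1$. If $Q\in B_{\cP(^2X)}$ satisfies $|Q(x)|\geq1-\delta$ and $u$ is $\delta$-flat at $x$, then
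\[
\|\cQ(u,\cdot)\|\leq621\,\widetilde\beta_{X^*}(\delta).
\]
\end{theorem}

\begin{proof}
We may assume that $Q(x)\geq1-\delta$. Write $\beta=\beta_{X^*}$ and fix $v\in S_X$. Put $s_j=2^j\delta$ for $0\leq j\leq J$, where $1/2<s_J\leq1$, and put $b_j=s_j/(5\beta(s_j))$. By \eqref{eq:beta}, we have $b_j\leq b_{j+1}$ and $b_J\leq s_J$. Lemma \ref{lem:dual} provides vectors $w_j$ with
\[
b_j(v,w_j)\in K_{s_j},
\]
and we can take $w_J=0$. Let $\nu_j=\max\{0,-\re\cQ(v,w_j)\}$, so that $\nu_J=0$.

Fix $j<J$. Both $b_j(v,w_j)$ and $b_j(v,w_{j+1})$ lie in $K_{s_{j+1}}$, and hence so does $(0,\frac12b_j(w_j-w_{j+1}))$. Apply Lemma \ref{lem:key} to the last two pairs, with $\nu=b_j^2\nu_{j+1}$:
\[
\tfrac12b_j^2\,|\cQ(v,w_j-w_{j+1})|\leq9s_{j+1}+9b_j\sqrt{s_{j+1}\nu_{j+1}}.
\]
With $\eps_j=\sqrt{s_{j+1}}/b_j=5\sqrt2\,\beta(s_j)/\sqrt{s_j}$, this yields
\[
\nu_j\leq\nu_{j+1}+18\eps_j\sqrt{\nu_{j+1}}+18\eps_j^2\leq\bigl(\sqrt{\nu_{j+1}}+9\eps_j\bigr)^2.
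\]
Taking square roots and summing over $j$, we obtain
\[
\sqrt{\delta\nu_0}\leq45\sqrt2\sum_{j<J}2^{-j/2}\beta(s_j)\leq64\,\widetilde\beta(\delta).
\]
Finally, apply Lemma \ref{lem:key} with $s=\delta$ to $b_0(v,w_0)$ and $(0,u)$. After division by $b_0$, it gives
\[
|\cQ(v,u)|\leq9\delta/b_0+9\sqrt{\delta\nu_0}\leq45\beta(\delta)+576\,\widetilde\beta(\delta)\leq621\,\widetilde\beta(\delta).\qedhere
\]
\end{proof}

\subsection{The bilinear case}
Here a single scale is enough, and the scalars may be real or complex.

\begin{theorem}\label{thm:bil}
Let $X,Y$ be Banach spaces, $x\in S_X$ and $0<\delta\leq1$. If $A\in B_{\cL(^2X\times Y)}$ satisfies $\|A(x,\cdot)\|\geq1-\delta$ and $u$ is $\delta$-flat at $x$, then $\|A(u,\cdot)\|\leq2\beta_{Y^*}(\delta)$.
\end{theorem}

\begin{proof}
Put $g=A(x,\cdot)/(1+\delta)$ and $k=A(u,\cdot)/(1+\delta)$. Then $\|g+\lambda k\|\leq1$ on $\T$ and $\|g\|\geq1-2\delta/(1+\delta)$. By \eqref{eq:beta}, $\|k\|\leq2\beta_{Y^*}(\delta)/(1+\delta)$.
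\end{proof}

\subsection{The lattice case}
In a complex lattice there is an explicit choice of $w$ with $\|w\|=\|v\|$. It comes from the idea, used in the proof of \cite[Theorem 3.4]{DR}, of perturbing each coordinate of $x$ in the perpendicular direction.

\begin{lemma}\label{lem:lattice}
Let $X$ be a complex sequence lattice and $0<\delta\leq1$.
\begin{enumerate}[\rm(a)]
\item Let $Q$, $x$ and $u$ be as in Theorem \ref{thm:pol}. If $\|(|x|^2+|v|^2)^{1/2}\|\leq1+\delta$ and $\|v\|^2\leq\delta$, then $|\cQ(u,v)|\leq31\delta$.
\item Suppose that, for some $1<r\leq2$ and $L\geq1$,
\begin{equation}\label{eq:smooth}
\|(|x|^2+|v|^2)^{1/2}\|\leq1+L\|v\|^r\qquad(x\in S_X,\ v\in B_X).
\end{equation}
Then $\beta_{X^*}(\delta)\leq4L\delta^{1/r'}$.
\end{enumerate}
Condition \eqref{eq:smooth} holds with $L=1$ if $X$ is $r$-convex with constant one.
\end{lemma}

\begin{proof}
Write $x(j)=\zeta_j|x(j)|$ with $\zeta_j\in\T$, and put $w(j)=-\zeta_j^2\,\overline{v(j)}$. Then $\overline\lambda v(j)+\lambda w(j)=2i\zeta_j\im(\overline{\lambda\zeta_j}\,v(j))$. Hence
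\begin{equation}\label{eq:perp}
\bigl|x+\tfrac12\overline\lambda v+\tfrac12\lambda w\bigr|\leq(|x|^2+|v|^2)^{1/2}\qquad(\lambda\in\T).
\end{equation}

(a) We may assume that $Q(x)\geq1-\delta$. By \eqref{eq:perp}, $\frac12(v,w)\in K_\delta$. Also $|\cQ(v/2,w/2)|\leq\|v\|^2/2\leq\delta/2$. Lemma \ref{lem:key} gives $|\cQ(u,v)|\leq18(1+2^{-1/2})\delta\leq31\delta$.

(b) Let $(g,k)$ be admissible in the definition of $\beta_{X^*}(\delta)$. Apply $g+\lambda k$ to $x+\frac12\overline\lambda v+\frac12\lambda w$ and integrate, to get $\re(g(x)+k(v)/2)\leq1+L\|v\|^r$. Taking the supremum over $x\in S_X$ and $\|v\|=\delta^{1/r}$ gives $\delta^{1/r}\|k\|/2\leq(1+L)\delta$.

The last assertion follows from $(|x|^2+|v|^2)^{1/2}\leq(|x|^r+|v|^r)^{1/r}$.
\end{proof}

\section{The \texorpdfstring{$w^*$}{w*}-UKK for polynomials and bilinear forms}\label{sec:ukk}

We first derive sufficient conditions from the concentration theorems, and then show that in several settings they are also necessary.

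\subsection{Applications to arbitrary Banach spaces}

\begin{theorem}\label{thm:main}
Let $X,Y$ be Banach spaces and $0<\delta\leq1$. Then
\[
\kappa_{\cL(^2X\times Y)}(\delta)\leq8\left(\frac{\beta_{Y^*}(\delta)}{\tau_X(\delta)}+\frac{\beta_{X^*}(\delta)}{\tau_Y(\delta)}\right),
\]
and, if $X$ is complex,
\[
\kappa_{\cP(^2X)}(\delta)\leq5000\,\frac{\widetilde\beta_{X^*}(\delta)}{\tau_X(\delta)}.
\]
In particular, suppose that $X$ is complex, $\brho_X(t)=O(t^p)$ and $X^*$ is $q$-uniformly PL-convex, with $2\leq q<p<\infty$. Then $\cP(^2X)$, $\cL_s(^2X)$ and $\cL(^2X)$ have the $w^*$-UKK. Their moduli are $O(\delta^{1/q-1/p})$, with an additional factor $\log(2/\delta)$ for $\cP(^2X)$ when $q=2$.
\end{theorem}

\begin{proof}
Let $(A_i)$ be a net in the unit ball converging weak-star to $A$, with $\|A\|>1-\delta$. Choose $x\in S_X$ and $y\in S_Y$ with $|A(x,y)|>1-\delta$. Eventually $|A_i(x,y)|>1-\delta$. Given $t_1<\tau_X(\delta)$ and $t_2<\tau_Y(\delta)$, take finite-codimensional $M_1$ and $M_2$ such that $t_1B_{M_1}$ and $t_2B_{M_2}$ consist of $\delta$-flat vectors at $x$ and $y$, respectively. By Theorem \ref{thm:bil}, applied in each variable, the hypotheses of Lemma \ref{lem:net} hold with $\eps_1=2\beta_{Y^*}(\delta)/t_1$ and $\eps_2=2\beta_{X^*}(\delta)/t_2$. This proves the first estimate.

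For a net of polynomials $Q_i\to Q$ as above, choose $x\in S_X$ with $|Q(x)|>1-\delta$. By polarization, $\cQ_i\to\cQ$ pointwise. Theorem \ref{thm:pol} allows us to use Lemma \ref{lem:net} with $M_1=M_2$ and $\eps_1=\eps_2=621\,\widetilde\beta_{X^*}(\delta)/t_1$. Since $\|Q_i-Q\|\leq\|\cQ_i-\cQ\|$, the second estimate follows.

Finally, $\brho_X(t)=O(t^p)$ gives $\tau_X(\delta)\geq c\,\delta^{1/p}$ for some $c>0$.
\end{proof}

The first estimate also contains \cite[Propositions 4.6 and 4.7, Theorem 4.9]{DR}. Note that $\tau_Y=\infty$ when $Y$ is finite-dimensional.

\begin{example}
The spaces $\cP(^2X)$, $\cL_s(^2X)$ and $\cL(^2X)$ have the $w^*$-UKK for each of the following complex spaces $X$, where $2<p<\infty$.
\begin{enumerate}[\rm(a)]
\item Any subspace of $\ell_p$, with or without the approximation property. Here $\brho_X(t)\leq t^p$. Subspaces of $L_p$ have modulus of smoothness of power type $2$, so $X^*$ has modulus of convexity of power type $2$.
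\item The Bergman space $A^p$ of the unit disc, which is again a subspace of $L_p$. Each $x\in S_X$ has almost all its mass on a smaller closed disc $D$. The restriction map $X\to L_p(D)$ is compact, so it has arbitrarily small norm on suitable finite-codimensional subspaces. Hence $\brho_X(t)\leq(1+t^p)^{1/p}-1$.
\item The $C^*$-algebra $(\bigoplus_nM_n(\C))_{c_0}$. Here $\brho_X(1)=0$, and $X^*$ is a subspace of the trace class, which is $2$-uniformly PL-convex by a theorem of Haagerup (see \cite[Section 4]{DGT}).
\end{enumerate}
\end{example}

\subsection{Applications to sequence lattices}
In this subsection, $X$ is a complex sequence lattice and $Z$ is any of $\cP(^2X)$, $\cL_s(^2X)$ and $\cL(^2X)$. We begin by removing the logarithm.

\begin{proposition}\label{prop:nolog}
If \eqref{eq:smooth} holds with $r=2$, then $\kappa_Z(\delta)\leq250L\sqrt\delta/\tau_X(\delta)$ for $0<\delta\leq1$.
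\end{proposition}

\begin{proof}
For bilinear forms, combine Theorem \ref{thm:main} with Lemma \ref{lem:lattice}(b). For $Q$, $x$ and $u$ as in Theorem \ref{thm:pol}, Lemma \ref{lem:lattice}(a) applies to every $v$ with $\|v\|^2\leq\delta/L$. Thus
\begin{equation}\label{eq:nolog}
\|\cQ(u,\cdot)\|\leq31\sqrt{L\delta}.
\end{equation}
Now use \eqref{eq:nolog} in place of Theorem \ref{thm:pol} in the proof of Theorem \ref{thm:main}.
\end{proof}

As a consequence, the $p$-convexity assumed in \cite{DR} can be replaced by an inequality for two disjoint vectors, with an arbitrary constant.

\begin{corollary}\label{cor:disjoint}
Suppose that there are $p>2$ and $C\geq1$ such that $\|x+u\|\leq1+C\|u\|^p$ for all disjoint $x,u\in B_X$. Then $\kappa_Z(\delta)=O(\delta^{1/2-1/p})$. Moreover, there is $C'$, depending only on $C$ and $p$, such that
\[
\|Q-Q\circ\pi_F\|\leq C'\delta^{1/2-1/p}\qquad(0<\delta\leq1)
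\]
whenever $Q\in B_{\cP(^2X)}$ satisfies $|Q(x)|\geq1-\delta$ for some $x\in S_X$ supported on $F$.
\end{corollary}

\begin{proof}
The assumed inequality is trivially true for $\|u\|>1$ as well. We check \eqref{eq:smooth} with $r=2$. Let $x\in S_X$, $0<b=\|v\|\leq1$, $y=(|x|^2+|v|^2)^{1/2}$ and $R=\|y\|\in[1,2]$. Take a positive $f\in S_{X^*}$ with $f(y)=R$. For every $G\subseteq\N$,
\[
R+f(\pi_Gy)\leq\|\pi_{\N\setminus G}\,y+2\pi_Gy\|\leq R+2^pC\|\pi_Gy\|^p.
\]
The sets $G_t=\{j:|v(j)|>ty(j)\}$ satisfy $\|\pi_{G_t}y\|\leq b/t$. Hence $f(\pi_{G_t}y)\leq\min\{2,2^pC(b/t)^p\}$. On the support of $y$, we have $y-|x|\leq|v|^2/y=\int_0^12t\,\pi_{G_t}y\,dt$. Splitting the integral at $t=b$, we get
\[
R-1\leq f(y-|x|)\leq\int_0^12t\,f(\pi_{G_t}y)\,dt\leq\Bigl(2+\frac{2^{p+1}C}{p-2}\Bigr)b^2.
\]
Since $\brho_X(t)\leq Ct^p$, Proposition \ref{prop:nolog} gives the first claim. For the second, every $u$ vanishing on $F$ with $\|u\|\leq(\delta/C)^{1/p}$ is $\delta$-flat at $x$. It remains to apply \eqref{eq:nolog} to the identity $Q(z)-Q(\pi_Fz)=\cQ(z-\pi_Fz,z+\pi_Fz)$.
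\end{proof}

At the endpoint $p=2$ of the convexity scale there is a complete answer.

\begin{theorem}\label{thm:2convex}
Let $X$ be a complex sequence lattice which is $2$-convex with constant one. The following assertions are equivalent.
\begin{enumerate}[\rm(a)]
\item $\cP(^2X)$ has the $w^*$-UKK.
\item $\cL_s(^2X)$ has the $w^*$-UKK.
\item $\cL(^2X)$ has the $w^*$-UKK.
\item $\brho_X(t)=o(t^2)$ as $t\to0$.
\end{enumerate}
More precisely, if $0<\delta\leq1$ and $\omega(\delta)=\sqrt\delta/\tau_X(\delta)$, then
\[
\tfrac12\,\omega(\delta)^2\leq\kappa_Z(\delta)\leq250\,\omega(\delta)\qquad\text{and}\qquad\kappa_{\cL(^2X)}(\delta)\geq\tfrac12\,\omega(\delta).
\]
\end{theorem}

\begin{proof}
Condition (d) says that $\omega(\delta)\to0$, so it suffices to prove the inequalities. The upper bound is Proposition \ref{prop:nolog} with $L=1$.

For a finitely supported sequence $d\geq0$, write $\langle y,z\rangle_d=\sum_jd(j)y(j)\overline{z(j)}$. Call $d$ \emph{dominated} if the associated seminorm satisfies $\|\cdot\|_d\leq\|\cdot\|$. By $2$-convexity, $a\mapsto\||a|^{1/2}\|^2$ is a lattice norm on $c_{00}$. By the Hahn--Banach theorem, every $z\in c_{00}$ therefore admits a dominated $d$, supported in $\supp z$, with $\|z\|_d=\|z\|$.

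Fix $t>\tau_X(\delta)$, so that $\brho_X(t)\geq\delta$. There are $x\in S_X\cap c_{00}$ and vectors $u_m\in B_X\cap c_{00}$, disjoint from $x$, with $\min\supp u_m\to\infty$ and $\|x+tu_m\|\geq1+\delta/2$. Choose $d_0$ for $x$ and $d_m'$ for $x+tu_m$ as above. If $\sigma_m=1-\|x\|_{d_m'}^2\geq0$, then $t^2\|u_m\|_{d_m'}^2\geq\delta+\sigma_m$. Put
\[
d_m=(1-\theta_m)d_0+\theta_md_m',\qquad\theta_m=\frac{\delta}{2(\delta+\sigma_m)}.
\]
Then $d_m$ is dominated, and
\[
\|x\|_{d_m}^2\geq1-\frac\delta2,\qquad\|u_m\|_{d_m}^2\geq\frac{\delta}{2t^2}.
\]
Passing to a subsequence, we may assume that $(d_m)$ converges coordinatewise to some $d$, which is supported in $\supp x$.

The symmetric forms $D_m(y,z)=\sum_jd_m(j)y(j)z(j)$ have norm at most one and converge weak-star to the form $D$ defined by $d$. We have $D(|x|,|x|)>1-\delta$ and $(D_m-D)(|u_m|,|u_m|)\geq\delta/(2t^2)$. Hence $\kappa_Z(\delta)\geq\delta/(2t^2)$ for all three choices of $Z$.

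For the last inequality, put $f_m=\langle\cdot,x\rangle_{d_m}/\|x\|_{d_m}$ and $h_m=\langle\cdot,u_m\rangle_{d_m}/\|u_m\|_{d_m}$. Bessel's inequality gives $|f_m|^2+|h_m|^2\leq\|\cdot\|^2$. The sequence $(f_m)$ converges in norm to some $f$ with $\|f\|>1-\delta$, while $(h_m)$ is weak-star null and $\|h_m\|\geq\sqrt{\delta/2}/t$. By John's theorem, there is a norm-one operator $T:\ell_2^2\to X^*$ with $\|Ta\|\geq\|a\|/\sqrt2$ for all $a$. As in \cite[Lemma 5.2]{DR}, we may assume that $g=Te_1$ has norm one, and then $k=Te_2$ satisfies $|g|^2+|k|^2\leq\|\cdot\|^2$. The forms $f_m\otimes g+h_m\otimes k$ lie in the unit ball and converge weak-star to $f\otimes g$. Therefore $\kappa_{\cL(^2X)}(\delta)\geq\sqrt\delta/(2t)$. Letting $t$ decrease to $\tau_X(\delta)$ finishes the proof.
\end{proof}

\subsection{Equivalent norms}
If the spaces of forms may be renormed, we can dispense with every convexity assumption on the lattice. The relevant asymptotic invariant is the following.

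\begin{definition}
Let $X$ be a sequence lattice. A \emph{block tree of height $n$} is a family of finitely supported functionals $h_\sigma\in S_{X^*}$, indexed by $\sigma\in\N\cup\N^2\cup\dots\cup\N^n$, such that the supports along each branch are successive and $\min\supp h_{(i_1,\dots,i_j)}>i_j$. An exponent $p\in[1,\infty]$ is \emph{attained} if there is a constant $C$ such that, for every $n$, some block tree of height $n$ satisfies
\[
\bigl\|(h_{\sigma|j}(z))_{j=1}^n\bigr\|_p\leq C\|z\|\qquad(\sigma\in\N^n,\ z\in X).
\]
Here $\sigma|j$ is the initial segment of $\sigma$ of length $j$. The exponent $\infty$ is always attained, and we let $\fp(X)$ be the infimum of the attained exponents.
\end{definition}

For instance, $\fp(\ell_p)=p$ and $\fp(c_0)=\infty$. Both halves of the next proof develop ideas from \cite{CD}, where cotype of the duals gives upper estimates in projective tensor products and Dvoretzky's theorem gives lower ones.

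\begin{theorem}\label{thm:iso}
Let $X$ be a real or complex sequence lattice. The following assertions are equivalent.
\begin{enumerate}[\rm(a)]
\item $\cL(^2X)$ has an equivalent dual norm with the $w^*$-UKK.
\item $\cP(^2X)$, or equivalently $\cL_s(^2X)$, has an equivalent dual norm with the $w^*$-UKK.
\item $\fq(X^*)<\fp(X)$.
\end{enumerate}
Moreover, if an equivalent dual norm on one of these spaces satisfies $\kappa(\delta)=O(\delta^\theta)$ with $\theta>0$, then
\begin{equation}\label{eq:theta}
\theta\leq\frac1{\fq(X^*)}-\frac1{\fp(X)}.
\end{equation}
\end{theorem}

\begin{proof}
The map $Q\mapsto\cQ$ is an isomorphism and a weak-star homeomorphism onto the weak-star closed subspace $\cL_s(^2X)$ of $\cL(^2X)$. Hence (a) implies (b), and it suffices to prove \eqref{eq:theta} for polynomials. By Fact \ref{fact:KOS}, this will also show that (b) implies (c).

Let $\|\cdot\|_*$ be an equivalent dual norm on $\cP(^2X)$ with $\kappa(\delta)\leq C\delta^\theta$ for all $\delta>0$. Necessarily $\theta\leq1$. The positive constants below do not depend on $n$. Let $p$ be attained, let $(h_\sigma)$ be a corresponding tree of height $n$, and put $q=\fq(X^*)$. By Fact \ref{fact:MP}, there are $k_1,\dots,k_n\in S_{X^*}$ with $\|(k_j(z))_j\|_{q'}\leq C_1\|z\|$ for all $z$. Define
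\[
P_\emptyset=0,\qquad P_\sigma=\sum_{j\leq|\sigma|}h_{\sigma|j}\,k_j,
\]
where $|\sigma|$ is the length of $\sigma$. By H\"older's inequality,
\[
\|P_\sigma\|_*\leq\Lambda:=C_2\,n^{\max\{0,\,1/q-1/p\}}.
\]
The product of two norm-one functionals $h,k$ has norm at least $1/9$: take $x,y\in B_X$ with $h(x)$ and $k(y)$ close to $1$, and test at $x$, $y$ and $(x+y)/2$. Thus, for $|\sigma|<n$, we have $\|P_{(\sigma,i)}-P_\sigma\|_*\geq c_1$, while $P_{(\sigma,i)}\to P_\sigma$ weak-star as $i\to\infty$.

Let $R=\sup_i\|P_{(\sigma,i)}\|_*\in(0,\Lambda]$. The definition of $\kappa$ gives $c_1/R\leq C(1-\|P_\sigma\|_*/R)^\theta$, that is,
\[
R-\|P_\sigma\|_*\geq(c_1/C)^{1/\theta}R^{1-1/\theta}\geq(c_1/C)^{1/\theta}\Lambda^{1-1/\theta}.
\]
So there is a branch along which the norm grows by at least $c_2\Lambda^{1-1/\theta}$ at each step. It follows that $\Lambda\geq(c_2n)^\theta$ for every $n$. Hence $\theta\leq1/q-1/p$, and \eqref{eq:theta} follows.

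Now assume (c) and fix $s$ with $\fq(X^*)<s<\fp(X)$. Suppose that (a) fails, and let $B$ be the unit ball of $\cL(^2X)$. By Fact \ref{fact:KOS}, there is $\eps>0$ with $s_\eps^n(B)\neq\emptyset$ for all $n$. We show that $s$ is attained, which is a contradiction.

Fix $n$ and put $\gamma=\min\{\eps/6,n^{-2}\}$. Write $\pi_m=\pi_{\{1,\dots,m\}}$ and $R_mA=A(\pi_m\cdot,\pi_m\cdot)$. We construct forms $A_\sigma\in s_\eps^{n-|\sigma|}(B)$, integers $l_\sigma$ and a block tree, starting from any $A_\emptyset\in s_\eps^n(B)$ and $l_\emptyset=0$. Given $|\sigma|<n$ and $i\in\N$, let $m=\max\{i,l_\sigma\}$. The set
\[
\{A\in s_\eps^{n-|\sigma|-1}(B):\|R_m(A-A_\sigma)\|<\gamma\}
\]
is a relative weak-star neighborhood of $A_\sigma$, so its diameter exceeds $\eps$. It therefore contains a form $A=A_{(\sigma,i)}$ with $\|A-R_mA\|>\eps/3$. Since
\[
(A-R_mA)(z,y)=A(z-\pi_mz,y)+A(\pi_mz,y-\pi_my),
\]
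there are a finite set $I\subseteq(m,\infty)$ and $y\in B_X\cap c_{00}$ such that one of the functionals $A(\pi_I\cdot,y)$ and $A(y,\pi_I\cdot)$ has norm greater than $\eps/6$. Let $h_{(\sigma,i)}$ be its normalization, and let $l_{(\sigma,i)}=\max(I\cup\supp y)$.

Fix $\sigma\in\N^n$, and let $I_1<\dots<I_n$ be the sets chosen along this branch. By construction, $\|R_{l_{\sigma|j}}(A_\sigma-A_{\sigma|j})\|\leq n\gamma\leq1/n$. Hence, for $z\in B_X$,
\[
\frac\eps6\,|h_{\sigma|j}(z)|\leq\|A_\sigma(\pi_{I_j}z,\cdot)\|+\|A_\sigma(\cdot,\pi_{I_j}z)\|+\frac1n.
\]
All the sums $\sum_j\pm\pi_{I_j}z$ lie in $B_X$. If $C_s$ is the cotype $s$ constant of $X^*$, we conclude that $\|(h_{\sigma|j}(z))_j\|_s\leq6(2C_s+1)/\eps$. This bound does not depend on $n$, so $s$ is attained.
\end{proof}

\subsection{Consequences and characterizations}
The scalars are complex in this subsection, and $Z$ is again any of $\cP(^2X)$, $\cL_s(^2X)$ and $\cL(^2X)$.

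\begin{corollary}\label{cor:mixed}
Let $X=(\bigoplus_n\ell_r^n)_{\ell_p}$, with $1\leq r\leq\infty$ and $1\leq p<\infty$, and put $q=\max\{2,r'\}$. Then $Z$ has the $w^*$-UKK if and only if $p>q$. No equivalent dual norm on $Z$ satisfies $\kappa(\delta)=O(\delta^\theta)$ with $\theta>\max\{0,1/q-1/p\}$.
\end{corollary}

\begin{proof}
If $p>q$, then $X$ is $q'$-convex with constant one and $\brho_X(t)\leq t^p$. So Lemma \ref{lem:lattice}(b) and Theorem \ref{thm:main} apply. In all cases, coordinate functionals from distinct summands show that $\fp(X)\leq p$. Also $\fq(X^*)\geq q$, since $X^*$ contains every $\ell_{r'}^n$. The remaining assertions follow from Theorem \ref{thm:iso}.
\end{proof}

When $r<2$, the dual of this space does not have cotype $2$, so $X$ is not even isomorphic to a $2$-convex lattice. For symmetric lattices, by contrast, the hypothesis of \cite{DR} is necessary up to renorming.

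\begin{corollary}\label{cor:sym}
Let $X$ be a sequence lattice whose norm is invariant under permutations. Then $Z$ has an equivalent dual norm with the $w^*$-UKK if and only if $X$ has an equivalent lattice norm which is $p$-convex with constant one for some $p>2$.
\end{corollary}

\begin{proof}
Sufficiency is the theorem of \cite{DR}. For necessity, Theorem \ref{thm:iso} gives $\fp(X)>2$. Let $r\in[1,\infty]$ be the infimum of the exponents for which $X^*$ satisfies a lower estimate. By Krivine's theorem for lattices (see \cite{K,S}), for every $n$ there are $n$ disjoint vectors in $X^*$ which are $2$-equivalent to the basis of $\ell_r^n$. Truncate them to finite supports, losing at most half of their norms, and normalize. By symmetry, translates of these vectors form a block tree which shows that $r'$ is attained. Hence $r<2$, and $X$ satisfies an upper $p_0$-estimate for some $p_0>2$. It is therefore $p$-convex for $2<p<p_0$, with constant one after renorming \cite[1.f.5, 1.f.7 and 1.d.8]{LT2}.
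\end{proof}

Let $\varphi$ be a non-degenerate Orlicz function with $\varphi(1)=1$, and let $h_\varphi$ be the closure of $c_{00}$ in the Luxemburg norm. Recall that the lower index $\alpha_\varphi$ is the supremum of those $p$ for which there is $C$ with $\varphi(at)\leq Ct^p\varphi(a)$ for all $0<a,t\leq1$.

\begin{corollary}
For $X=h_\varphi$, the space $Z$ has the $w^*$-UKK if and only if $\alpha_\varphi>2$.
\end{corollary}

\begin{proof}
Let $2<p<\alpha_\varphi$. For disjoint $x,u\in B_X$ we have $\sum_j\varphi(|x(j)+u(j)|)\leq1+C\|u\|^p$. By convexity of $\varphi$, this gives $\|x+u\|\leq1+C\|u\|^p$, and Corollary \ref{cor:disjoint} applies. If $\alpha_\varphi\leq2$, then $X$ contains a copy of $\ell_{\alpha_\varphi}$ \cite[Theorem 4.a.9]{LT1}, and hence a block sequence equivalent to its basis. So $X$ is not $p$-convex for any $p>2$, and Corollary \ref{cor:sym} applies.
\end{proof}

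\section{A negative result: polynomials versus bilinear forms}\label{sec:neg}

In every characterization above, polynomials and bilinear forms behave alike. We now show that this is not a general rule, which answers the question raised in \cite[Section 5.1]{DR}. A polynomial is normed at a single point, so it is enough that each point be very smooth at its own scales. A bilinear form is normed at two points, and we arrange that their good scales never match.

\begin{theorem}\label{thm:example}
There is a complex sequence lattice $X$, isomorphic to $c_0$, such that $\cP(^2X)$ has the $w^*$-UKK, while $\cL_s(^2X)$ and $\cL(^2X)$ fail the sequential $w^*$-KK.
\end{theorem}

\subsection{The space}
Put $s_j=2^{-4^j}$ for $j\geq0$, so that $s_{j+1}=s_j^4$. On $\R^2$, let
\[
N_1(a,t)=\max\Bigl\{|t|,\ \sup_j\bigl((1-s_j^3)|a|+s_j|t|\bigr)\Bigr\},
\]
and let $N_2$ be the dual norm. Both are lattice norms taking the value one at $(1,0)$ and $(0,1)$. The number $s_l(s_j^2-s_l^2)$ is at most $0$ for $l\leq j$, and at most $s_j^6$ for $l>j$. Hence $N_1(1,s_j^2)\leq1+s_j^6$. Also $N_2(1-s_j^3,s_j)\leq1$, so $N_2(1,s_j)\leq1+s_j^3$. Thus, for each $i\in\{1,2\}$,
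\begin{equation}\label{eq:scales}
N_i(1,t)\leq1+t^3\quad\text{for some arbitrarily small }t>0.
\end{equation}

In $\R^3$, consider the sets
\begin{gather*}
B_0=\{(a,b,0):a^2+b^2\leq1\},\\
B_1=\{(a,0,t):N_1(a,t)\leq1\},\qquad B_2=\{(0,b,t):N_2(b,t)\leq1\}.
\end{gather*}
Let $N$ be the lattice norm whose unit ball is $B=\frac12\bigl(B_0+\conv(B_1\cup B_2)\bigr)$. Then $N(a,b,t)\geq\max\{(a^2+b^2)^{1/2},2|t|\}$, with equality on the coordinate axes. We define
\[
X=\C\oplus\C\oplus c_0,\qquad\|(a,b,h)\|=N(|a|,|b|,\|h\|_\infty).
\]

\begin{lemma}\label{lem:N}
Let $a,b,t,\xi,\zeta\geq0$.
\begin{enumerate}[\rm(a)]
\item If $N(a,b,t)\leq R$ and $R\geq1$, then
\[
N\bigl((a^2+\xi^2)^{1/2},(b^2+\zeta^2)^{1/2},t\bigr)\leq R+2(\xi^2+\zeta^2).
\]
\item If $N(a,b,0)\leq1$, there is $i\in\{1,2\}$ such that $N(a,b,s/4)\leq N_i(1,s)$ for all $s\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By homogeneity, we may assume that $R=1$. Coordinatewise, $(a,b,t)\leq\frac12(e+w)$ for some nonnegative $e=(e_1,e_2,0)\in B_0$ and $w\in\conv(B_1\cup B_2)$. By the triangle inequality in the plane, the perturbed vector is at most $\frac12(e'+w)$, where
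\[
e'=\bigl((e_1^2+4\xi^2)^{1/2},(e_2^2+4\zeta^2)^{1/2},0\bigr)\in(1+2\xi^2+2\zeta^2)B_0.
\]

(b) There are $e\in B_0$ and $\theta\in[0,1]$ with $(a,b,0)\leq\frac12\bigl(e+(\theta,1-\theta,0)\bigr)$. If $\theta\geq1/2$, then
\[
(a,b,s/4)\leq\tfrac12\bigl(e+\theta(1,0,s)+(1-\theta)(0,1,0)\bigr)\in N_1(1,s)B.
\]
If $\theta<1/2$, the same argument works with $i=2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}
We start with bilinear forms. For $z=(a,b,h)$ and $z'=(a',b',h')$, put
\[
A(z,z')=ab'+ba',\qquad A_n(z,z')=ab'+ba'+h(n)h'(n).
\]
The real form $ab'+ba'+tt'$ is at most one on each $B_i\times B_j$. On $B_0\times B_0$ this is the Cauchy--Schwarz inequality. On $B_1\times B_2$ and $B_2\times B_1$ it is the duality between $N_1$ and $N_2$. In the other cases at most one term is nonzero. By convexity, the form is at most one on $B\times B$. Evaluating at $z=(1,0,0)$ and $z'=(0,1,0)$, we get $\|A_n\|=\|A\|=1$. These forms are symmetric, $A_n\to A$ pointwise, and $\|A_n-A\|=1/4$. So the sequential $w^*$-KK fails in $\cL_s(^2X)$ and in $\cL(^2X)$.

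We turn to polynomials. Fix $0<\eps\leq1/4$. By \eqref{eq:scales}, choose $t_1,t_2\in(0,\eps]$ with $N_i(1,t_i)\leq1+t_i^3$. Put $\sigma=\min\{t_1,t_2\}^3$ and $\eta=3\sigma^5$. Let $x=(a,b,h)\in S_X$ be finitely supported, and let
\[
M=\{(0,0,h'):h'=0\text{ on }\supp h\}.
\]
We claim that there are $\delta\in[\eta,1]$ and $t,r>0$ such that
\begin{enumerate}[\rm(i)]
\item every vector of $tB_M$ is $\delta$-flat at $x$;
\item $r^2\leq\delta$, and $\|(|x|^2+|v|^2)^{1/2}\|\leq1+\delta$ whenever $\|v\|\leq r$;
\item $\delta/(tr)\leq10\sqrt\eps$.
\end{enumerate}
Observe that if $v=(\xi,\zeta,k)$ has norm at most $r$, then $|\xi|^2+|\zeta|^2\leq r^2$ and $\|k\|_\infty\leq r/2$.

Suppose first that $\|h\|_\infty\leq\sigma$. Take $i$ from Lemma \ref{lem:N}(b) for $(|a|,|b|,0)$. Then
\[
N(|a|,|b|,\sigma+t_i/4)\leq1+t_i^3+2\sigma\leq1+3t_i^3.
\]
Put $\delta=5t_i^3$, $t=t_i/2$ and $r=t_i^{3/2}\leq t_i/2$. The last display gives (i) and, together with Lemma \ref{lem:N}(a), it gives (ii). Also $\delta/(tr)=10\sqrt{t_i}$.

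Suppose now that $\|h\|_\infty>\sigma$. Put $\delta=\eta$, $t=2\sigma$ and $r=\sigma^3$. Then $\|x+u\|=1$ for $u\in tB_M$, which gives (i). Since $(\|h\|_\infty^2+r^2/4)^{1/2}\leq\|h\|_\infty+r^2/(8\sigma)$, Lemma \ref{lem:N}(a) bounds the norm in (ii) by $1+r^2/(4\sigma)+2r^2\leq1+\delta$. Finally, $\delta/(tr)=3\sigma/2$. The claim is proved.

By Lemma \ref{lem:lattice}(a), every $Q\in B_{\cP(^2X)}$ with $|Q(x)|>1-\eta$ satisfies
\[
\|\cQ|_{M\times X}\|\leq31\delta/(tr)\leq310\sqrt\eps.
\]
If $Q_\alpha\to Q$ weak-star in the unit ball and $\|Q\|>1-\eta$, choose a finitely supported $x\in S_X$ with $|Q(x)|>1-\eta$. The last estimate then holds eventually for $Q_\alpha$, and Lemma \ref{lem:net} gives $\limsup\|Q_\alpha-Q\|\leq2480\sqrt\eps$. Hence $\kappa_{\cP(^2X)}(\eta)\leq2480\sqrt\eps$, and $\cP(^2X)$ has the $w^*$-UKK.\qed

\section{Further remarks}\label{sec:remarks}

\subsection*{On the optimality of the results}
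\begin{enumerate}[\rm(a)]
\item For $2\leq q\leq p<\infty$, the space $X=(\bigoplus_n\ell_{q'}^n)_{\ell_p}$ satisfies $\brho_X(t)\leq t^p$ and has a $q$-uniformly PL-convex dual. By Corollary \ref{cor:mixed} and Fact \ref{fact:KOS}, the conclusion of Theorem \ref{thm:main} fails for $p=q$, and its exponent cannot be increased for $p>q$. Both statements remain true under any equivalent dual norm.

\item Complex convexity of the dual is necessary for bilinear forms. Let $X$ be complex and infinite-dimensional, and let $g,k\in X^*$ satisfy $\|g\|>1-\delta$ and $\|g+\lambda k\|\leq1$ on $\T$. Take $f\in S_{X^*}$ and a weak-star null net $(h_i)\subseteq S_{X^*}$. The forms $f\otimes g+h_i\otimes k$ lie in the unit ball, so $\|k\|\leq\kappa_{\cL(^2X)}(\delta)$. Thus the $w^*$-UKK of $\cL(^2X)$ makes $X^*$ uniformly complex convex, which by \cite{D} is equivalent to $\beta_{X^*}(\delta)\to0$. For subspaces of $c_0$ we have $\tau_X\geq1$, so by Theorem \ref{thm:main} this condition is also sufficient there.

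\item The $2$-convexity in Theorem \ref{thm:2convex} is needed in both directions. The space $(\bigoplus_n\ell_1^n)_{c_0}$ satisfies (d), but it fails (a) by Theorem \ref{thm:iso}. The space of Section \ref{sec:neg} satisfies (a), but not (d). Indeed, $A_n$ takes the value $1+t^2/4$ at the pair $(1,0,te_n/2)$, $(0,1,te_n/2)$. Since $(e_n)$ is weakly null, $(1+\brho_X(t))^2\geq1+t^2/4$.
\end{enumerate}

\subsection*{What is left open}
For the natural norms, we have necessary and sufficient conditions in the classes described above, but not for every Banach space. Theorem \ref{thm:example} shows that a general criterion would have to distinguish polynomials from bilinear forms. We have also not determined whether the logarithm in Theorem \ref{thm:main} can always be removed, as it can under the hypothesis of Proposition \ref{prop:nolog}.

\subsection*{Strong subdifferentiability}
The $w^*$-KK of a dual space implies that the norm of its predual is strongly subdifferentiable (see \cite[Section 6]{DR} and the references there). Hence the projective and symmetric projective tensor squares of $X$ have strongly subdifferentiable norms whenever $X$ is complex, $\brho_X(t)=O(t^p)$ and $X^*$ is $q$-uniformly PL-convex with $q<p$.

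\end{document}
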